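\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\PPP}{\mathfrak{P}}
\newcommand{\qqq}{\mathfrak{q}}
\newcommand{\ddd}{\mathfrak{d}}
\newcommand{\norm}{\mathfrak{N}}
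\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Conic bundle surfaces of arbitrary complexity]{Rational points of bounded height on conic bundle surfaces of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frei, Loughran and Sofos proved the lower bound in Manin's conjecture for conic bundles of complexity at most $3$. For every $r\geq 4$ we construct minimal conic bundles over number fields, with irreducible discriminant of degree $r$ and the largest possible Galois action, for which we prove three things unconditionally. The anticanonical counting function grows faster than linearly, by a power of the logarithm. The number of soluble fibres of height at most $T$ is $T^{2-o(1)}$. The rational points are not thin. The examples include del Pezzo surfaces of degrees $1$, $2$ and $3$ with Picard rank $2$. We do not obtain the conjectured power of the logarithm, and our ground fields have large degree.
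\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Manin's conjecture}
Let $X$ be a smooth projective surface over a number field $F$, with Picard rank $\rho(X)$ and an anticanonical height $H$. For an open subset $U\subset X$, put
\[
N_{U,H}(B)=\#\{x\in U(F): H(x)\leq B\}.
\]
If $X$ is a del Pezzo surface with a rational point, then Manin's conjecture \cite{FMT} predicts in particular that
\begin{equation}\label{eq:manin}
N_{U,H}(B)\gg B(\log B)^{\rho(X)-1}
\end{equation}
for every non-empty $U$.

Frei, Loughran and Sofos \cite{FLS} studied \eqref{eq:manin} for all surfaces with a conic bundle $\pi:X\to\PP^1$. They define the \emph{complexity} of $\pi$ as the total degree of the closed points over which the fibre is a pair of conjugate lines. They prove \eqref{eq:manin} in complexity at most $3$, and reduce the general case to a conjecture on divisor sums \cite{FS1}. Some surfaces of complexity $4$ are also understood, see \cite{BBP}. In complexity $r$ the relevant sum runs over about $T^2$ values of a binary form, and involves divisors as large as $T^{r/2}$. For $r\geq 5$ this is beyond the range in which lattice points can be counted. This paper concerns that range.

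\subsection{Del Pezzo surfaces}
A conic bundle on a del Pezzo surface of degree $d$ has $8-d$ singular geometric fibres. The Galois action on the lines then factors through the Weyl group $W(\mathbf D_{8-d})$. When the image is this whole group, we have $\rho(X)=2$, and the expected order of growth is $B\log B$. For $d\leq 3$, we are not aware of any such surface for which the bound $N_{U,H}(B)\gg B$, which comes from a single conic, has been improved.

\begin{theorem}\label{thm:dP}
Let $d\in\{1,2,3\}$. There exist $\eta>0$, a number field $F$ and a del Pezzo surface $X$ of degree $d$ over $F$ with a conic bundle, such that the Galois group of the lines is $W(\mathbf D_{8-d})$ and
\[
N_{U,H}(B)\gg_{U,H} B(\log B)^{\eta},\qquad B\to\infty,
\]
for every non-empty open $U\subset X$ and every anticanonical height $H$.
\end{theorem}

\subsection{Conic bundle surfaces}
Behind \eqref{eq:manin} lies Serre's problem \cite{Ser90} of estimating
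\[
N_\pi(T)=\#\{x\in\PP^1(F): H(x)\leq T,\ \pi^{-1}(x)(F)\neq\emptyset\}.
\]
Here the height is normalised so that $\PP^1(F)$ has $\asymp T^2$ points of height at most $T$. If exactly one closed fibre is non-split, then $N_\pi(T)\ll T^2/(\log T)^{1/2}$ by \cite{Ser90,LS}. Over $\QQ$, sharp lower bounds in Serre's problem are known in complexity at most $3$ \cite{Sof}, and when all non-split fibres lie over rational points \cite{LM}.

In large complexity even the qualitative theory is mostly conjectural. Pointed conic bundles with at most seven singular fibres are unirational \cite{KM}. The approximation theorems of \cite{BMS,AW} allow arbitrarily many singular fibres, but rest on results about products of linear forms and at most one quadratic form. The Hasse principle for random conic bundles \cite{SS,FS2} allows irreducible polynomials of any degree, but does not give infinitely many soluble fibres on one surface.

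Our main result allows an irreducible discriminant of any degree. For a prime $\ppp$ of good reduction, let $X(F_\ppp)^\circ\subset X(F_\ppp)$ be the set of points whose reduction lies on a smooth fibre.

\begin{theorem}\label{thm:main}
Let $r\geq 4$ and $\eta=2^{-10r-1}$. There exist a number field $F$ and a conic bundle $\pi:X\to\PP^1_F$ with $r$ singular geometric fibres, on whose $2r$ components the Galois group acts as $W(\mathbf D_r)$, with the following properties.
\begin{enumerate}
\item We have $N_\pi(T)\gg T^2/(\log T)^{1-\eta}$ as $T\to\infty$.
\item We have $N_{U,H}(B)\gg_{U,H}B(\log B)^\eta$ as $B\to\infty$, for every non-empty open $U\subset X$ and every anticanonical height $H$.
\item The set $X(F)$ is not thin. In particular, it is Zariski dense.
\item There is a finite set $S$ of places such that, for each finite set $\Sigma$ of places outside $S$, the closure of $X(F)$ in $\prod_{\ppp\in\Sigma}X(F_\ppp)$ contains $\prod_{\ppp\in\Sigma}X(F_\ppp)^\circ$.
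\end{enumerate}
If $r\leq 7$, then $X$ can be chosen to be a del Pezzo surface.
\end{theorem}

These surfaces have complexity $r$ and Picard rank $2$, and are not rational over $F$ \cite{Isk}. Part (4) differs from weak weak approximation only in excluding the local points that reduce to a singular fibre.

For generalised Ch\^atelet surfaces we can write the examples down. Put $q=2^{10r+1}$, and let $\Tr:\FF_q\to\FF_2$ be the trace.

\begin{theorem}\label{thm:chatelet}
Let $k$ be a number field and let $P\in\OO_k[x]$ be monic of even degree $r\geq4$. Let $F/k$ be a cyclic extension of degree $q-1$ over which $P$ is irreducible, and fix an isomorphism $c\mapsto\sigma_c$ from $\FF_q^\times$ to $\Gal(F/k)$. For $b\in F^\times$ put
\[
a=\prod_{\Tr c=1}\sigma_c(b),
\]
and assume that $a$ is not a square in $F[x]/(P)$. Then properties \emph{(1)--(4)} hold for the minimal conic bundle over $F$ with affine equation $y^2-az^2=P(x)$.
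\end{theorem}

These results fall short of the conjectures in two respects. The predicted exponents are $\eta=1/2$ in (1) and $\eta=1$ in (2). Moreover, the method needs a ground field with many automorphisms, so it says nothing about a prescribed surface over $\QQ$.

The proof avoids divisor sums. A sieve produces many values of the discriminant whose small prime factors are under control, and which have boundedly many large prime factors. We know nothing about how these large primes split. However, if we consider a large group of twists of $X$ with the same discriminant, each prime imposes only one linear condition on that group. Hence the fibre is soluble on some non-trivial twist. We arrange that all the non-trivial twists are Galois conjugate, and so have the same counting function.

Both steps have precedents. A sieve followed by the pigeonhole principle, proving a statement for an unspecified member of a finite set, is familiar from work on primitive roots \cite{GM,HB}. The use of automorphisms to pass from one member to all of them occurs in Entin's argument for twin primes in polynomial rings, recorded in \cite{CHLPT}. The passage from soluble fibres to points of bounded height is taken from \cite{FLS}.

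\subsection{Plan of the paper}
In \S\ref{sec:geometry} we define the symmetry that we need. In \S\ref{sec:conics} we collect the required facts about conics from \cite{FLS}. In \S\ref{sec:bundles} we prove that every symmetric conic bundle has properties (1)--(4), and deduce Theorem~\ref{thm:chatelet}. In \S\ref{sec:dP} we construct symmetric conic bundles with maximal Galois action, which gives Theorems \ref{thm:dP} and \ref{thm:main}.

\section{The geometry of conic bundles}\label{sec:geometry}

\subsection{Basic set-up}\label{sec:setup}
As in \cite{FLS}, a conic bundle is a smooth projective surface with a morphism onto $\PP^1$ whose fibres are plane conics. We consider conic bundles $\pi:X\to\PP^1_F$ over a number field $F$ that satisfy two conditions.
\begin{itemize}
\item The fibre over $\infty=(1:0)$ is smooth and has a rational point.
\item The singular fibres lie exactly over the roots of a monic irreducible polynomial $P\in\OO_F[x]$, of degree $r\geq 4$.
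\end{itemize}
Let $A=F[x]/(P)=F(\theta)$, where $\theta$ is the class of $x$. The fibre over $(\theta:1)$ is a pair of lines. They are defined over $A(\sqrt\delta)$ for a well-defined class $\delta\in A^\times/A^{\times2}$, which we call the \emph{residue} of $\pi$. If $\delta\neq1$, then $\pi$ has complexity $r$, and $\rho(X)=2$ by \cite[Lem.~2.1]{FLS}.

\subsection{Symmetric conic bundles}
Let $G$ be the group of automorphisms of $F$ that fix the coefficients of $P$. We extend its action to $A$ by letting it fix $\theta$.

\begin{definition}\label{def:symmetric}
We call $\pi$ \emph{symmetric} if there is a subgroup $W\subset A^\times/A^{\times2}$ of order $q=2^{10r+1}$ whose non-trivial elements all lie in the $G$-orbit of $\delta$.
\end{definition}

\begin{lemma}\label{lem:singer}
Let $c\mapsto\sigma_c$ be a homomorphism $\FF_q^\times\to G$ and let $b\in A^\times$. If the residue of $\pi$ is non-trivial and is represented by $\prod_{\Tr c=1}\sigma_c(b)$, then $\pi$ is symmetric.
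\end{lemma}

\begin{proof}
For $u\in\FF_q$ put
\[
\delta_u=\prod_{c\in\FF_q^\times}\sigma_c(b)^{\Tr(uc)}\in A^\times/A^{\times2}.
\]
The map $u\mapsto\delta_u$ is a homomorphism on the additive group of $\FF_q$. We have $\delta_1=\delta$ and $\sigma_c(\delta_u)=\delta_{u/c}$. So for $u\neq0$ the class $\delta_u$ is conjugate to $\delta$, and in particular is non-trivial. The homomorphism is therefore injective, and we take $W$ to be its image.
\end{proof}

\section{Rational points on conics}\label{sec:conics}

\begin{notation}
Let $m=[F:\QQ]$ and $F_\infty=F\otimes_\QQ\mathbb R$. We write $\norm$ for the absolute norm of an ideal. At an archimedean place $v$ we use the ordinary absolute value $|\cdot|_v$ and write $m_v=[F_v:\mathbb R]$. Thus
\[
H(s:t)=\prod_{v\mid\infty}\max\{|s|_v,|t|_v\}^{m_v}
\]
for coprime $s,t\in\OO_F$. For $0<\varepsilon<1/2$, let
\[
\DD=\{(s_v,t_v)_v\in F_\infty^2: |s_v-1|_v\leq\varepsilon\text{ and }|t_v|_v\leq\varepsilon\text{ for all }v\mid\infty\}.
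\]
This set is stable under $G$. Implied constants may depend on $F$ and $\pi$.
\end{notation}

Let $w_0$ be a positive integer. We call $(s,t)\in\OO_F^2$ \emph{good} if
\begin{enumerate}
\item[(i)] $s$ and $t$ are coprime and $(s,t)\equiv(1,0)\bmod w_0$;
\item[(ii)] $(s,t)\in\lambda\DD$ for some real $\lambda>0$;
\item[(iii)] every prime of $A$ dividing $s-\theta t$ splits in $A(\sqrt\delta)$.
\end{enumerate}
Let $\cG\subset\PP^1(F)$ be the image of the set of good pairs. The next proposition only assembles unconditional results of \cite{FLS}.

\begin{proposition}\label{prop:FLS}
Let $\pi$ be as in \S\ref{sec:setup}, with $\delta\neq1$. One can choose $w_0$, $\varepsilon$ and $\gamma>0$ so that the following hold.
\begin{enumerate}
\item The fibre over each point of $\cG$ is isomorphic to $\PP^1_F$.
\item For every non-empty open $U\subset X$ and every anticanonical height $H$, there are constants $c_1,c_2>0$ such that, for large $B$,
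\[
N_{U,H}(B)\geq c_1B\sum_{\substack{x\in\cG\\H(x)\leq B^\gamma}}H(x)^{-2}-c_2B.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We use \cite[\S4]{FLS} with base point $(s_0,t_0)=(1,0)$. There the fibre over $(s:t)$ is given by a ternary form $Q_{(s,t)}$ over $\OO_F$, whose discriminant $\Delta(s,t)$ is a constant multiple of $N_{A/F}(s-\theta t)$. Its product of local densities is written
\[
c(s,t)=\prod_{v\mid\infty}\omega_v(s,t)\prod_\ppp\sigma_\ppp(s,t).
\]
In \cite[\S4.3]{FLS} it is shown, for small $\gamma>0$, that $N_{U,H}(B)\gg B\sum c(s,t)+O(B)$. The sum runs over the coprime pairs of height at most $B^\gamma$ in a fundamental domain for the units. This domain is a cone, and contains $\DD$ if $\varepsilon$ is small. It therefore suffices to show that
\begin{equation}\label{eq:c}
c(s,t)\gg H(s:t)^{-2}
\end{equation}
for good pairs. Indeed, (2) then follows at once. Moreover, \eqref{eq:c} shows that the smooth conic $Q_{(s,t)}=0$ is everywhere locally soluble, so (1) follows from the Hasse--Minkowski theorem.

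For small $\varepsilon$, condition (ii) and \cite[Prop.~4.5]{FLS} give
\[
\prod_{v\mid\infty}\omega_v(s,t)\gg\lambda^{-2m}\gg H(s:t)^{-2}.
\]
Choose $w_0$ divisible by $6$ and by the finitely many primes excluded in \cite[Lem.~4.8]{FLS}. After replacing $w_0$ by a power of itself, \cite[Cor.~4.4]{FLS} gives $\prod_{\ppp\mid w_0}\sigma_\ppp(s,t)\gg1$. If $\ppp\nmid w_0\Delta(s,t)$, then $\sigma_\ppp(s,t)=1-\norm\ppp^{-2}$ by \cite[Lem.~3.4]{FLS}.

Finally, suppose that $\ppp\nmid w_0$ and $\ppp\mid\Delta(s,t)$. By \cite[Lem.~4.6 and 4.8]{FLS}, the conic reduces modulo $\ppp$ to two distinct lines. These are defined over $\OO_F/\ppp$ exactly when the prime of $A$ above $\ppp$ that divides $s-\theta t$ splits in $A(\sqrt\delta)$. This is the case by (iii), so \cite[Prop.~3.6]{FLS} gives $\sigma_\ppp(s,t)\geq2(1-2/\norm\ppp)\geq1$. Multiplying the local estimates proves \eqref{eq:c}.
\end{proof}

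\section{Rational points on conic bundles}\label{sec:bundles}

In this section we prove the following criterion.

\begin{theorem}\label{thm:precise}
Every symmetric conic bundle has properties \emph{(1)--(4)} of Theorem~\ref{thm:main}, with $\eta=1/q$.
\end{theorem}

Fix a symmetric conic bundle, a group $W$ as in Definition~\ref{def:symmetric}, and $w_0,\varepsilon,\gamma$ as in Proposition~\ref{prop:FLS}.

\subsection{The sieve problem}
Let $A_W$ be the field generated over $A$ by the square roots of the elements of $W$, so that $[A_W:A]=q$. Call a prime of $A$ \emph{exceptional} if it does not split completely in $A_W$. Let $w\in\ZZ$ be a positive multiple of $w_0$ that is divisible by the discriminant of $P$ and by the primes ramified in $A_W/\QQ$.

Let $\ppp\nmid w$ be a prime of $F$, with residue field $\FF_\ppp$. The roots of $P$ in $\FF_\ppp$ correspond to the primes $\PPP\mid\ppp$ of $A$ of relative degree one. If $(s,t)\not\equiv(0,0)\bmod\ppp$, then any $\PPP\mid\ppp$ that divides $s-\theta t$ is of this kind, and corresponds to the root $s/t$. Let $\nu(\ppp)$ be the number of roots that correspond to exceptional primes. Define
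\[
Z_\ppp=\{(0,0)\}\cup\{(\vartheta t,t): t\in\FF_\ppp,\ \vartheta\text{ is one of these }\nu(\ppp)\text{ roots}\}\subset\FF_\ppp^2
\]
and
\[
g(\ppp)=\frac{\#Z_\ppp}{\norm\ppp^2}=\frac{\nu(\ppp)}{\norm\ppp}+O(\norm\ppp^{-2}).
\]
Mertens' theorem for the fields $A$ and $A_W$ gives
\begin{equation}\label{eq:mertens}
\sum_{\substack{\norm\ppp<y\\ \ppp\nmid w}}g(\ppp)=(1-\eta)\log\log y+C+o(1)
\end{equation}
for a constant $C$. Since $\log2<1$, we may enlarge $w$ by finitely many primes so that $g(\ppp)<1$ for all $\ppp\nmid w$, and
\begin{equation}\label{eq:block}
\prod_{\substack{y\leq\norm\ppp<y^2\\ \ppp\nmid w}}(1-g(\ppp))\geq e^{-1}\qquad\text{for all }y>1.
\end{equation}
This fixes $w$.

For $\alpha\in W\smallsetminus\{1\}$ or $\alpha=\delta$, let $\cS_\alpha(T)$ be the set of coprime pairs
\[
(s,t)\in\OO_F^2\cap T^{1/m}\DD,\qquad (s,t)\equiv(1,0)\bmod w,
\]
such that every prime of $A$ dividing $s-\theta t$ splits in $A(\sqrt\alpha)$. The pairs in $\cS_\delta(T)$ are good. As $G$ preserves $\theta$, $w$ and $\DD$, we have
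\begin{equation}\label{eq:conj}
\sigma(\cS_\delta(T))=\cS_\alpha(T)\qquad\text{whenever }\sigma\in G\text{ and }\sigma(\delta)=\alpha.
\end{equation}

\begin{proposition}\label{prop:sieve}
Let $\qqq$ be an ideal of $\OO_F$ coprime to $w$, and let $s_1,t_1\in\OO_F$ be such that $s_1-\theta t_1$ is coprime to $\qqq$. Then, as $T\to\infty$,
\[
\sum_{\alpha\in W\smallsetminus\{1\}}\#\{(s,t)\in\cS_\alpha(T):(s,t)\equiv(s_1,t_1)\bmod\qqq\}\gg_\qqq\frac{T^2}{(\log T)^{1-\eta}}.
\]
\end{proposition}

The degree of $F$ is exponentially large in the number of prime factors that the sieve leaves uncontrolled. It is therefore essential that this number be bounded independently of $F$, and we keep all exponents explicit.

\subsection{Level of distribution}
Fix a smooth function $\psi:F_\infty^2\to[0,1]$, supported in $\DD$ and not identically zero. For a function $f$ on $\OO_F^2$, write
\[
\langle f\rangle=\sum_{\substack{(s,t)\equiv(1,0)\bmod w\\ (s,t)\equiv(s_1,t_1)\bmod\qqq}}\psi\big(T^{-1/m}(s,t)\big)f(s,t).
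\]
For a squarefree ideal $\ddd$ coprime to $w\qqq$, let $\mathbf 1_\ddd$ be the indicator function of the pairs that reduce into $Z_\ppp$ for every $\ppp\mid\ddd$. Put $g(\ddd)=\prod_{\ppp\mid\ddd}g(\ppp)$.

\begin{lemma}\label{lem:level}
There is a constant $\kappa=\kappa(\qqq)>0$ such that
\[
\langle\mathbf 1_\ddd\rangle=\kappa g(\ddd)T^2+O_\qqq(T^{-1}),
\]
uniformly for $\norm\ddd\leq T^{9/10}$.
\end{lemma}

\begin{proof}
The sum runs over $g(\ddd)\norm\ddd^2$ cosets of the lattice $\mathfrak a\oplus\mathfrak a\subset F_\infty^2$, where $\mathfrak a=w\qqq\ddd$. Apply Poisson summation to each coset. The zero frequency contributes $\kappa T^2/\norm\ddd^2$, with $\kappa$ independent of $\ddd$.

The trace dual of $\mathfrak a$ is the product of $\mathfrak a^{-1}$ and the inverse different. By considering norms, we see that its non-zero elements have length $\gg_\qqq\norm\ddd^{-1/m}$. After dilation by $T^{1/m}$, the points of the dual lattice are thus at mutual distance $\gg_\qqq T^{1/(10m)}$. Since $\widehat\psi$ decays rapidly, the non-zero frequencies contribute $O_\qqq(T^{-3})$ for each coset. There are at most $T^2$ cosets.
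\end{proof}

\subsection{Removing the small exceptional primes}
Put $z=T^{1/10}$. Let $\mathcal P$ be the set of primes $\ppp\nmid w\qqq$ with $\norm\ppp<z$. Call a pair \emph{sifted} if it reduces into $Z_\ppp$ for no $\ppp\in\mathcal P$.

\begin{lemma}\label{lem:BH}
We have $\langle\mathbf 1_{\mathrm{sifted}}\rangle\gg_\qqq T^2/(\log T)^{1-\eta}$ as $T\to\infty$.
\end{lemma}

\begin{proof}
We use the Brun--Hooley sieve \cite{FH}. For $j\geq1$ let
\[
\mathcal P_j=\{\ppp\in\mathcal P: z^{2^{-j}}\leq\norm\ppp<z^{2^{1-j}}\}.
\]
Let $n_j=n_j(s,t)$ be the number of $\ppp\in\mathcal P_j$ for which $(s,t)$ reduces into $Z_\ppp$. Put
\[
x_j=\mathbf 1_{n_j=0},\qquad u_j=\sum_{i=0}^{2j}(-1)^i\binom{n_j}{i},\qquad e_j=\binom{n_j}{2j+1}.
\]
If $n_j\geq1$ then $u_j=\binom{n_j-1}{2j}$. Hence $0\leq x_j\leq u_j\leq x_j+e_j$ in all cases, and so
\begin{equation}\label{eq:minorant}
\mathbf 1_{\mathrm{sifted}}=\prod_jx_j\geq\prod_ju_j-\sum_je_j\prod_{i\neq j}u_i.
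\end{equation}
Expanding the right-hand side gives a sum of terms $\pm\mathbf 1_\ddd$ over distinct ideals $\ddd$. As $1+\sum_{j\geq1}2j\cdot2^{1-j}=9$, these ideals satisfy $\norm\ddd\leq z^9=T^{9/10}$.

Let $V_j,U_j,E_j$ be the expectations of $x_j,u_j,e_j$ for a pair that is uniformly distributed modulo the product of the primes in $\mathcal P_j$. By Lemma~\ref{lem:level} and \eqref{eq:minorant},
\[
\langle\mathbf 1_{\mathrm{sifted}}\rangle\geq\kappa T^2\Big(1-\sum_j\frac{E_j}{U_j}\Big)\prod_jU_j+O_\qqq(1).
\]
By \eqref{eq:block} we have $U_j\geq V_j=\prod_{\ppp\in\mathcal P_j}(1-g(\ppp))\geq e^{-1}$. The same inequality gives $\sum_{\ppp\in\mathcal P_j}g(\ppp)\leq1$, whence $E_j\leq1/(2j+1)!$. Therefore
\[
\sum_j\frac{E_j}{U_j}\leq e(\sinh1-1)<\frac12.
\]
Finally, $\prod_jU_j\geq\prod_{\ppp\in\mathcal P}(1-g(\ppp))\gg(\log T)^{\eta-1}$ by \eqref{eq:mertens}.
\end{proof}

\subsection{The large exceptional primes}

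\begin{proof}[Proof of Proposition~\ref{prop:sieve}]
Consider the sifted pairs counted in Lemma~\ref{lem:BH}. We first discard those that are not coprime. The congruence conditions ensure that $s-\theta t$ is coprime to $w\qqq$. So a common prime factor $\ppp$ of $s$ and $t$ satisfies $\norm\ppp\geq z$. It also satisfies $\norm\ppp\ll T$, because $s\neq0$. Distinct elements of $\ppp$ are at distance $\gg\norm\ppp^{1/m}$ in $F_\infty$. The number of discarded pairs is thus
\[
\ll\sum_{\norm\ppp\geq z}\frac{T^2}{\norm\ppp^2}\ll\frac{T^2}{z},
\]
which is negligible.

Let $(s,t)$ be one of the remaining pairs. Every exceptional prime dividing $s-\theta t$ has norm at least $T^{1/10}$. On the other hand, $0<|N_{A/\QQ}(s-\theta t)|\ll T^r$. For large $T$ there are therefore at most $10r$ such primes.

Each of them is unramified in $A_W$, and its Frobenius element defines a character $W\to\{\pm1\}$. Since $\#W=2^{10r+1}$, some $\alpha\neq1$ lies in the kernel of all these characters. The exceptional primes dividing $s-\theta t$ split in $A(\sqrt\alpha)$ by the choice of $\alpha$. The other primes split in $A(\sqrt\alpha)$ because they split completely in $A_W$. Hence $(s,t)\in\cS_\alpha(T)$.
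\end{proof}

\begin{remark}
This is where the conjectured exponent is lost. The class $\alpha$ is chosen after the pair $(s,t)$. The small primes dividing $s-\theta t$ must therefore split in all of $A_W$, although only one quadratic subfield is used in the end.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:precise}}
Apply Proposition~\ref{prop:sieve} with $\qqq=\OO_F$. By \eqref{eq:conj} and Definition~\ref{def:symmetric}, each term of the sum equals $\#\cS_\delta(T)$. Thus
\[
\#\cS_\delta(T)\gg\frac{T^2}{(\log T)^{1-\eta}}
\]
for all large $T$. Two pairs in $\cS_\delta(T)$ with the same image in $\PP^1(F)$ differ by a unit whose archimedean absolute values are bounded. There are only finitely many such units. Moreover, the image has height between $2^{-m}T$ and $2^mT$. It follows that
\begin{equation}\label{eq:dyadic}
\#\{x\in\cG:2^{-m}T<H(x)\leq2^mT\}\gg\frac{T^2}{(\log T)^{1-\eta}}.
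\end{equation}
Together with Proposition~\ref{prop:FLS}(1), this proves property (1).

Summing \eqref{eq:dyadic} over $T=4^{mj}$ gives
\[
\sum_{\substack{x\in\cG\\ H(x)\leq B^\gamma}}H(x)^{-2}\gg(\log B)^\eta.
\]
Property (2) now follows from Proposition~\ref{prop:FLS}(2).

A thin subset of $\PP^1(F)$ has $O(T^{3/2}\log T)$ points of height at most $T$ \cite[Ch.~13]{Ser97}. So $\cG$ is not thin, by \eqref{eq:dyadic}. We now use \cite[Thm.~1.1]{BFP}: if a dominant morphism has fibres with a non-thin set of rational points over a non-thin set of rational points of the base, then the rational points of the total space are not thin. Since the fibres over $\cG$ are projective lines, we obtain property (3).

For property (4), put
\[
\Omega_\ppp=\{(s,t)\in\OO_\ppp^2:N_{A/F}(s-\theta t)\in\OO_\ppp^\times\},\qquad\Omega=\prod_{\ppp\nmid w}\Omega_\ppp.
\]
Let $C_\alpha$ be the closure of $\bigcup_T\cS_\alpha(T)$ in $\prod_{\ppp\nmid w}\OO_\ppp^2$. Proposition~\ref{prop:sieve}, applied to every $\qqq$, shows that $\Omega$ is covered by the finitely many closed sets $C_\alpha$ with $\alpha\in W\smallsetminus\{1\}$. One of them therefore contains a non-empty open subset of $\Omega$. The group $G$ acts on $\prod_{\ppp\nmid w}\OO_\ppp^2$ by homeomorphisms preserving $\Omega$, so by \eqref{eq:conj} the same is true of $C_\delta$.

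Consequently there is a finite set $S$, containing the archimedean places and the divisors of $w$, with the following property. For each finite set $\Sigma$ disjoint from $S$, every element of $\prod_{\ppp\in\Sigma}\Omega_\ppp$ is a limit of good pairs. We may assume that $S$ contains the primes of bad reduction.

Let $x_\ppp\in X(F_\ppp)^\circ$ for $\ppp\in\Sigma$. Then $\pi(x_\ppp)$ has a representative in $\Omega_\ppp$, so there is a point of $\cG$ arbitrarily close to all the $\pi(x_\ppp)$. As $\pi$ is smooth at $x_\ppp$, the fibre over this point has $F_\ppp$-points close to $x_\ppp$. Weak approximation on this fibre, which is isomorphic to $\PP^1_F$, completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:chatelet}}
The conic bundle in question is
\[
y^2-az^2=t^rP(s/t)u^2\quad\subset\ \PP(\OO\oplus\OO\oplus\OO(r/2)).
\]
Its fibre over $\infty$ is the smooth conic $y^2-az^2=u^2$, which has a rational point. Its singular fibres lie over the roots of $P$, and its residue is $a$. It is symmetric by Lemma~\ref{lem:singer}, so Theorem~\ref{thm:precise} applies. \qed

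\medskip
The hypothesis on $a$ is easily met. Take a prime of $k$ that splits completely in $F$ and is unramified in $F[x]/(P)$. It suffices that $b$ have odd valuation at exactly one of the primes of $F$ above it.

\section{Del Pezzo surfaces and maximal Galois action}\label{sec:dP}

Theorem~\ref{thm:dP} is the case $r=8-d$ of Theorem~\ref{thm:main}. By Theorem~\ref{thm:precise}, it remains to construct symmetric conic bundles with the required geometry. We first choose the residue. We then realise it by a conic bundle, over an extension that preserves the symmetry.

Fix a monic polynomial $P\in\ZZ[x]$ of degree $r$ with Galois group $S_r$. Let $\theta_1,\dots,\theta_r$ be its roots and $L$ its splitting field.

\subsection{Choice of the residue}
Let $F_0/\QQ$ be a cyclic extension of degree $q-1$, with Galois group $\{\sigma_c:c\in\FF_q^\times\}$. As $q-1$ is odd, we have $\Gal(LF_0/F_0)=S_r$. Put $A_0=F_0[x]/(P)$.

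\begin{lemma}\label{lem:residue}
There is $b\in A_0^\times$ for which $\delta=\prod_{\Tr c=1}\sigma_c(b)$ has the following properties. Its norm is a square in $F_0$, and the field
\[
E=LF_0\big(\sqrt{\delta(\theta_1)},\dots,\sqrt{\delta(\theta_r)}\big)
\]
has Galois group $W(\mathbf D_r)$ over $F_0$.
\end{lemma}

\begin{proof}
Choose a prime $\ell$ that splits completely in $LF_0$, and an embedding $LF_0\subset\QQ_\ell$. Let $\mathcal T$ be the $F_0$-torus $N_{A_0/F_0}(b)=y^2$, which is split by $LF_0$. The norm map $\Res_{LF_0/F_0}\mathcal T\to\mathcal T$ is surjective on local points at the places above $\ell$. Its source is open in an affine space. Hence $\mathcal T$ satisfies weak approximation at these places.

Fix $c_0$ with $\Tr c_0=1$. We can thus find $b$ of square norm such that $(\sigma_cb)(\theta_i)$ has $\ell$-adic valuation $1$ for $(c,i)=(c_0,1)$ and $(c_0,2)$, and valuation $0$ otherwise. Then $\delta$ has square norm, so $\Gal(E/F_0)\subset W(\mathbf D_r)$. The valuations of $\delta(\theta_1),\dots,\delta(\theta_r)$ are $1,1,0,\dots,0$.

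Suppose that $\prod_{i\in I}\delta(\theta_i)$ is a square in $LF_0$. Applying the elements of $S_r$ and taking valuations, we find that $I$ meets every two-element set in an even number of elements. So $I$ is empty or equal to $\{1,\dots,r\}$. Hence $[E:F_0]=2^{r-1}r!$, as required.
\end{proof}

\subsection{A family of conic bundles}
Let $Y=\Res_{\QQ(\theta_1)/\QQ}\PP^1$, so that $Y_L=(\PP^1)^r$. Let $\cX\to Y$ be the family whose fibre over $y=(y_1,\dots,y_r)$ is the blow-up of $\PP^1\times\PP^1$ in the points $((\theta_i:1),y_i)$. It is defined over $\QQ$, and the first projection makes each $\cX_y$ a conic bundle. The fibre over $\infty$ is identified with $\PP^1$. The fibre over $\theta_i$ consists of the exceptional curve $E_i^+$ and a second line $E_i^-$.

Let $M$ be the group of subsets of $\{1,\dots,r\}$ of even cardinality, under symmetric difference. The Galois group acts on $M$ through $S_r$.

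\begin{lemma}\label{lem:action}
After replacing $Y$ by a dense open subset defined over $\QQ$, there is an action $I\mapsto\Phi_I$ of $M$ on the family $\cX_L\to Y_L$ with the following properties.
\begin{enumerate}
\item Each $\Phi_I$ commutes with the projection to $\PP^1$, and respects the identification of the fibres over $\infty$ with $\PP^1$.
\item The map $\Phi_I$ exchanges $E_i^+$ and $E_i^-$ if and only if $i\in I$.
\item We have ${}^\tau\Phi_I=\Phi_{\tau I}$ for $\tau\in\Gal(L/\QQ)$.
\end{enumerate}
If $r\leq7$, we may also assume that every $\cX_y$ is a del Pezzo surface.
\end{lemma}

\begin{proof}
Let $y$ be a point of $Y$ over a field containing $L$. Contract $E_i^-$ for $i\in I$ and $E_i^+$ for $i\notin I$. Call $I$ \emph{admissible} for $y$ if the resulting ruled surface is trivial. An automorphism of $\PP^1\times\PP^1$ over the first factor is determined by its restriction to one fibre. In the admissible case there is therefore a unique trivialisation that agrees with the given one over $\infty$. The images of the contracted curves define a point $\phi_I(y)$, and we obtain an isomorphism $\Phi_I:\cX_y\to\cX_{\phi_I(y)}$ satisfying (1) and (2).

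Suppose that $I$ is admissible for $y$. Then $J$ is admissible for $\phi_I(y)$ if and only if $I\triangle J$ is admissible for $y$. In that case $\Phi_J\Phi_I=\Phi_{I\triangle J}$, by uniqueness. In particular $\phi_I(\phi_I(y))=y$. So if the coordinates of $y$ are algebraically independent, the same holds for $\phi_I(y)$.

A set $\{i,j\}$ is admissible whenever $y_i\neq y_j$. Indeed, choose a coordinate $u$ on the second factor with $y_i=0$ and $y_j=\infty$. The required contraction is then
\[
(x,u)\longmapsto\Big(x,\ u\,\frac{x-\theta_j}{x-\theta_i}\Big).
\]
By induction on $\#I$, every $I\in M$ is admissible for the generic point. We obtain an action of $M$ on the generic fibre, and it satisfies (3) by uniqueness. As $M\rtimes S_r$ is finite, this action spreads out over a dense open subset stable under $M\rtimes S_r$.

Now let $r\leq7$. The locus where $\cX_y$ is a del Pezzo surface is open and stable under $M\rtimes S_r$, so we need only show that it is non-empty. The blow-up of a del Pezzo surface of degree at least $2$ in a point is again a del Pezzo surface, provided that the point avoids the lines and, in degree $2$, the ramification curve of the anticanonical map (see \cite[Ch.~8]{Dol}). The latter is a smooth curve of genus $3$. None of these finitely many curves is a smooth fibre of the conic bundle. We can therefore choose suitable $y_1,\dots,y_r$ one after another.
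\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $b$, $\delta$ and $E$ from Lemma~\ref{lem:residue}, and fix square roots $\beta_i=\sqrt{\delta(\theta_i)}$. For $\tau\in\Gal(E/F_0)$, let
\[
\xi_\tau=\{\tau(i):\tau(\beta_i)=-\beta_{\tau(i)}\}.
\]
This set has even cardinality, because $\beta_1\cdots\beta_r\in F_0$. We also have $\xi_{\tau\tau'}=\xi_\tau\triangle\tau(\xi_{\tau'})$. By Lemma~\ref{lem:action}, the maps $\Phi_{\xi_\tau}\circ\tau$ form a descent datum on $\cX_E\to Y_E$. The varieties are quasi-projective, so they descend to a family $\cX^\xi\to Y^\xi$ of conic bundles over $\PP^1_{F_0}$.

The Weil restriction $\Res_{F_0/\QQ}Y^\xi$ is geometrically integral. Apply Hilbert's irreducibility theorem to a generically finite dominant rational map from it to an affine space. This gives a closed point whose residue field $k$ is linearly disjoint from $E$ over $\QQ$. Then $F=F_0\otimes_\QQ k$ is a field, and the closed point corresponds to a point $y\in Y^\xi(F)$. Let $X=\cX^\xi_y$.

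By Lemma~\ref{lem:action}(1), the fibre of $X$ over $\infty$ is $\PP^1_F$. By Lemma~\ref{lem:action}(2), the absolute Galois group of $F$ permutes the lines $E_i^\pm$ as it permutes the pairs $(\theta_i,\pm\beta_i)$. It therefore acts through $\Gal(Ek/F)=W(\mathbf D_r)$. In particular $P$ is irreducible over $F$, and the residue of $X$ is the class of $\delta$, which is non-trivial.

The automorphisms $\sigma_c\otimes1$ of $F$ fix $P$, so $X$ is symmetric by Lemma~\ref{lem:singer}. It has properties (1)--(4) by Theorem~\ref{thm:precise}. If $r\leq7$, it is a del Pezzo surface of degree $8-r$ by Lemma~\ref{lem:action}. \qed

\end{document}
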